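\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.8cm]{geometry}
\setenumerate[1]{label=$(\alph*)$,leftmargin=*}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbf A}
\newcommand{\Se}{\mathbf S}
\newcommand{\G}{\mathbf G}
\newcommand{\V}{\mathbf V}
\newcommand{\W}{\mathbf W}
\newcommand{\He}{\mathbf H}
\newcommand{\Cx}{\mathbf C}
\newcommand{\bk}{\bar\kappa}
\newcommand{\mal}{\mathbin{\text{\textcircled{\scriptsize m}}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Identities of $\kappa$-terms at every level of the\\ Krohn--Rhodes hierarchy}
\author{Claude}
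\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Costa proved that the $\kappa$-word problem for the pseudovariety of all finite semigroups is decidable, that an
elementary set $\Sigma$ is a basis for the corresponding identities, and that distinct canonical forms are
separated by finite semigroups. We show that, for every pseudovariety $\W$, the identities of the Mal'cev product
$\A\mal\W$ have a basis consisting of $\Sigma$ and the identities $w^{\omega+q}=w^\omega$ valid in $\W$. For
$\V=\A\mal\W$, those of $\G*\V$ have a basis consisting of $\Sigma$ and the identities $uv^\omega=u$ valid in $\V$.
Both constructions preserve decidability of the word problem. Hence the $\kappa$-word problem is decidable for
the semigroups of Krohn--Rhodes complexity at most $n$, for every $n$. We also prove that distinct canonical forms
of rank at most $r$ are separated by a semigroup of complexity at most $\lceil r/2\rceil$, and that this bound is
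optimal. Every positive integer turns out to be the $\bk$-index of a level of the hierarchy, which answers a
question left open by Costa.
\end{abstract}

\section{Introduction}
Each element $s$ of a finite semigroup has an idempotent power $s^\omega$, and $s^\omega s$ lies in a subgroup.
Its $q$th power in that subgroup is denoted $s^{\omega+q}$. The expressions built from letters by multiplication
and the $(\omega-1)$-power are the $\kappa$-terms. Allowing all $(\omega+q)$-powers with $q\in\Z$ gives the
$\bk$-terms, which define the same operations. The $\kappa$-word problem for a pseudovariety $\V$ asks whether two
given terms agree on all semigroups of $\V$.

For the pseudovariety $\Se$ of all finite semigroups, Costa~\cite[Theorems 6.1--6.3]{Costa} reduced every
$\bk$-term to a canonical form and proved three results: distinct canonical forms are separated by some finite
semigroup; the word problem is decidable; and the set $\Sigma$ recalled in~\eqref{eq:Sigma} is a basis of
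identities. Decidability had been announced by Zhil'tsov, and another proof is due to
Mikhailova~\cite{Mikhailova}. For the pseudovariety $\A$ of aperiodic semigroups, the basis and the decidability
are due to McCammond~\cite{McCammond}; see \cite{ACZ,HK,GS} for later proofs and algorithms. The problem has also
been solved for local groups~\cite{CNT}, for several pseudovarieties defined by restrictions on regular
$\mathcal D$-classes~\cite{Borlido,AKW}, and for concatenation hierarchies inside $\A$~\cite{AKK}.

Much of the interest in these problems comes from the notion of tameness, which Almeida and
Steinberg~\cite{AS} introduced to study the Krohn--Rhodes hierarchy
\[
\Cx_0\subseteq\G*\Cx_0\subseteq\Cx_1\subseteq\G*\Cx_1\subseteq\cdots,\qquad
\Cx_0=\A,\quad \Cx_{n+1}=\A*\G*\Cx_n .
\]
Here $\G$ is the pseudovariety of finite groups, and $\Cx_n$ consists of the semigroups of complexity at most $n$.
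McCammond's theorem concerns the bottom of this chain and Costa's concerns its union. To our knowledge, the
$\kappa$-word problem has not been solved for any level in between. It is a different problem from the membership
problem, treated in~\cite{MRS}: a membership algorithm allows one to enumerate the identities that fail, but not
those that hold.

In this paper we treat all the levels. Call $w^{\omega+q}=w^\omega$ a \emph{torsion identity} and $uv^\omega=u$ an
\emph{absorption identity}, where $u,v,w$ are arbitrary nonempty terms. We prove the following.
\begin{enumerate}[label=(\arabic*)]
\item For every pseudovariety $\W$, the set $\Sigma$ and the torsion identities of $\W$ form a basis for the
$\bk$-identities of $\A\mal\W$. The word problem for $\A\mal\W$ is decidable if and only if this set of torsion
identities is (Theorem~\ref{th:malcev}). This covers every pseudovariety closed under concatenation. The basis
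theorems of Costa and McCammond are the extreme cases of Corollary~\ref{cor:Hbar}.
\item For $\V=\A\mal\W$, the set $\Sigma$ and the absorption identities of $\V$ form a basis for the
$\bk$-identities of $\G*\V$, and decidability passes from $\V$ to $\G*\V$ (Theorem~\ref{th:group}). So the
$\kappa$-word problem is decidable for every $\Cx_n$ and every $\G*\Cx_n$ (Corollary~\ref{cor:complexity}).
\item The least rank of an identity that holds in $\Cx_n$ but not in $\Se$ is $2n+1$, and for $\G*\Cx_n$ it is
$2n+2$. Thus complexity $\lceil r/2\rceil$ is sufficient, and in general necessary, to separate canonical forms of
rank at most $r$ (Corollary~\ref{cor:index}).
\end{enumerate}
The least rank in (3) is what Costa calls the $\bk$-index of a pseudovariety. He gave examples of indices $0$, $1$,
$2$ and $\infty$, and left open whether any finite index above $2$ occurs~\cite[Section 6]{Costa}. The basis in (1)
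and the indices in (3) are obtained for terms with arbitrary profinite exponents as well. We make no claim about the
running time of the algorithms.

Our proofs do not use the canonical forms of~\cite{Costa,McCammond}. We adapt Lazard's elimination
process~\cite[Chapter 5]{Lothaire} to infinite exponents, together with the conjugacy property of factorizations
of free monoids due to Sch\"utzenberger~\cite{Sch}. Separating terms by regular languages is the strategy
of~\cite{ACZ,Costa}. Our languages are prefix codes of bounded synchronization delay, whose relation with subgroups
was found by Sch\"utzenberger and completed by Diekert and Walter~\cite{DW}. For $\G*\V$ we use a variant of
Tilson's derived category~\cite{Tilson}. Torsion and absorption identities resemble the pseudoidentities
associated with Mal'cev and semidirect products in~\cite{PW,AW}. Those involve arbitrary pseudowords, and they
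describe classes of finite semigroups rather than deductions between terms.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:elim} describes the elimination process, and
Section~\ref{sec:lang} the languages that go with it. Section~\ref{sec:walks} constructs the free group
invariants needed for $\G*\V$. The bases and the algorithms are obtained in Section~\ref{sec:main}, and the
indices in Section~\ref{sec:index}.

\section{Preliminaries}\label{sec:prelim}
General references for pseudovarieties and their products are~\cite{Almeida,RS}. Throughout, $A$ is an arbitrary
finite alphabet.

\paragraph{Terms.} Fix a subring $R$, containing $1$, of the profinite completion $\widehat\Z$ of $\Z$. Let $\sigma$
be the signature formed by multiplication and the $(\omega+q)$-powers with $q\in R$. Thus $\sigma=\bk$ when
$R=\Z$, and \emph{all statements about algorithms refer to this case}. We write $T_Y$ for the set of
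$\sigma$-terms over a set $Y$, taken modulo associativity. It includes the empty term $1$, but the base $\delta$ of
a \emph{power} $\delta^{\omega+q}$ is always nonempty. The \emph{rank} of a term is the nesting depth of its powers,
and the rank of an identity is the larger of the ranks of its sides. Terms of rank $0$ are words.

The set $\Sigma$ consists of the following identities, for $p,q\in R$ and $n\geq1$:
\begin{equation}\label{eq:Sigma}
\begin{gathered}
(x^{\omega+p})^{\omega+q}=x^{\omega+pq},\qquad (x^n)^{\omega+q}=x^{\omega+nq},\qquad
x^{\omega+p}x^{\omega+q}=x^{\omega+p+q},\\
xx^{\omega+q}=x^{\omega+q+1}=x^{\omega+q}x,\qquad (xy)^{\omega+q}x=x(yx)^{\omega+q}.
\end{gathered}
\end{equation}
They hold in $\Se$. We write $u\sim v$ when $u=v$ can be deduced from $\Sigma$.

The elements of $E=\{0,1,2,\ldots\}\cup\{\omega+q:q\in R\}$ are called finite or infinite \emph{exponents}. They
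are added and multiplied as~\eqref{eq:Sigma} prescribes, with $0\nu=0$. The \emph{length} $|s|\in E$ of a term
$s\in T_Y$ is defined by $|1|=0$, $|y|=1$ for $y\in Y$, $|st|=|s|+|t|$ and $|s^{\omega+q}|=|s|(\omega+q)$. If every
letter of $s$ is replaced by $x$, the result is equivalent under $\sim$ to $x^{|s|}$.

For $q\in R$ and $n\ge1$, choose an integer $q_n\geq n$ congruent to $q$ modulo $n!$. Let $u[n]$ be the word obtained
from the term $u$ by replacing each exponent $\omega+q$ with $q_n$. If $\varphi$ is a homomorphism into a finite
semigroup, then $\varphi(u[n])=\varphi(u)$ for all large $n$. We say that $u$ is \emph{ultimately in} a language
$L$ if $u[n]\in L$ for all large $n$.

\paragraph{Closed pseudovarieties.} The Mal'cev product $\A\mal\W$ consists of the finite semigroups that admit a
relational morphism to a member of $\W$ under which the preimages of idempotents are aperiodic. We call $\V$
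\emph{closed} if $\A\mal\V=\V$. Since such relational morphisms compose, every $\A\mal\W$ is closed. So is the
pseudovariety $\overline\He$ of all finite semigroups whose subgroups lie in a given pseudovariety of groups $\He$.
Rhodes' Fundamental Lemma of Complexity~\cite[Chapter 4]{RS} states that each $\Cx_n$ is closed. As
$\A*\W\subseteq\A\mal\W$ for all $\W$, it follows that
\begin{equation}\label{eq:fundamental}
\Cx_{n+1}=\A\mal(\G*\Cx_n).
\end{equation}

\emph{From now on $\V$ is a closed pseudovariety}, so that $\V\supseteq\A$. We write $u\equiv v$ for
$\V\models u=v$, the empty term being related only to itself. A homomorphism $\varphi:A^+\to S$ is extended to
$A^*\to S^I$, where $S^I$ is $S$ with a new identity element. A \emph{$\V$-language} is a subset of $A^*$ recognized
by such an extension with $S\in\V$. The $\V$-languages include the finite languages and are closed under Boolean
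operations and quotients by letters. Because $\V$ is closed, they are also closed under
concatenation~\cite{Straubing}. If $u\equiv v$, then $u$ and $v$ are ultimately in the same $\V$-languages.

\begin{lemma}\label{lem:cancel}
Let $K_1\cdots K_m$ be an unambiguous product of $\V$-languages, and let $u_i$ and $u_i'$ be terms ultimately in
$K_i$. If $u_1\cdots u_m\equiv u_1'\cdots u_m'$, then $u_i\equiv u_i'$ for all $i$.
\end{lemma}
\begin{proof}
Let $\varphi:A^+\to S\in\V$. The term $u_1\cdots u_m$ is ultimately in the $\V$-language
$\prod_i\bigl(K_i\cap\varphi^{-1}\varphi(u_i)\bigr)$, hence so is $u_1'\cdots u_m'$. By unambiguity,
$\varphi(u_i'[n])=\varphi(u_i)$ for large $n$.
\end{proof}

\paragraph{Transducers.} By a \emph{transducer} we mean a map $f:A^*\to G$ into a finite group such that $f(1)=1$
and, for all $a\in A$ and $g\in G$, the set $\{w:f(wa)=f(w)g\}$ is a $\V$-language. We call $f(w)^{-1}f(wa)$ the
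\emph{output of $a$ after $w$}. The condition says that it depends only on $a$ and $\varphi(w)$, for some
$\varphi:A^+\to S\in\V$. Transducers are closed under finite direct products and under composition with group
homomorphisms.

The pseudovariety $\G*\V$ is generated by the wreath products $G^{S^I}\rtimes S$ with $G\in\G$ and $S\in\V$, and
the transducers are exactly the $G$-coordinates of homomorphisms from $A^+$ into these. Therefore $f(u[n])$ is
eventually constant for every term $u$. Denoting its limit by $f(u)$, we have
\begin{equation}\label{eq:wreath}
\G*\V\models u=v\quad\Longleftrightarrow\quad u\equiv v\ \text{ and }\ f(u)=f(v)\text{ for all transducers }f.
\end{equation}
For terms $z$ and $u$, put $f(z,u)=f(z)^{-1}f(zu)$. This depends on $z$ only through its $\equiv$-class, and
$f(z,uv)=f(z,u)f(zu,v)$. If $zv^\omega\equiv z$, then $f(z,v^\omega)=f(z,v^\omega v^\omega)=f(z,v^\omega)^2$. Thus
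\begin{equation}\label{eq:loop}
zv^\omega\equiv z\quad\Longrightarrow\quad f(z,v^\omega)=1.
\end{equation}
In particular, every absorption identity of $\V$ holds in $\G*\V$.

\section{Elimination sequences}\label{sec:elim}
We rewrite terms over a succession of new alphabets, in which more and more powers are hidden inside single letters.

\begin{definition}
An \emph{elimination sequence} $Y_1,\ldots,Y_k$ and its alphabets $B_0,\ldots,B_k$ are defined recursively. Let
$B_0=A$. Given $B_{j-1}$, the set $Y_j$ is any one of the $\equiv$-classes of $B_{j-1}$, and
\[
B_j=\{\tau c:\ \tau\in T_{Y_j},\ c\in B_{j-1}\setminus Y_j\}.
\]
\end{definition}
Formally, a letter of $B_j$ is a term over $B_{j-1}$. By substitution, each term over $B_j$ is also read as a term
over $A$. The relations $\sim$ and $\equiv$ and the rank refer to this reading, whereas the length of a term of
$T_{B_j}$ is computed over $B_j$. A \emph{parsed form} is an expression
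\[
v\,\tau_k\cdots\tau_1\qquad\text{with } v\in B_k^*\text{ and }\tau_j\in T_{Y_j}.
\]
Note that $v$ is required to be a finite word over $B_k$.

\begin{example}
Let $A=\{a,b\}$, $Y_1=\{a\}$ and $Y_2=\{b\}$. Then $d=a^\omega b$ and $c=b^{\omega-1}a^\omega b$ are letters of
$B_2$. If $Y_3$ is the class of $c$, then $d\in B_3$, and $(a^\omega b^\omega)^\omega$ is equivalent to the parsed
form $d\,c^{\omega-1}b^{\omega-1}$.
\end{example}

In the rest of this section, terms over $A$ are taken modulo $\sim$. Given an elimination sequence, let $P$ be the
monoid generated, under multiplication alone, by $A$ and the sets $T_{Y_1},\ldots,T_{Y_k}$. Prolonging the sequence
can only enlarge $P$. \emph{Conjugacy} is the equivalence relation on $P$ generated by the pairs $(xy,yx)$ with
$x,y\in P$.

\begin{lemma}\label{lem:parse}
Let $w\in P$.
\begin{enumerate}
\item The term $w$ is equivalent to a parsed form.
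\item It is conjugate to a word over $B_k$ or to an element of some $T_{Y_j}$.
\item If $\#\in A$ occurs in no element of $Y_1,\ldots,Y_k$, then $w\#$ is equivalent to a word over $B_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P_i$ be the monoid generated by $B_i$ and the sets $T_{Y_j}$ with $i<j\leq k$. Then
$P=P_0\supseteq P_1\supseteq\cdots\supseteq P_k=B_k^*$.

Repeated use of $\delta^{\omega+q}\sim\delta\delta^{\omega+q-1}$ shows that each nonempty element of $T_{Y_j}$
belongs to $Y_jT_{Y_j}$. Hence these elements, and the letters of $B_j$, belong to $B_{j-1}P_{j-1}$. By iteration,
each nonempty element of $P_i$ belongs to $B_iP_i$. Since $T_{Y_i}B_i\subseteq B_i$, we obtain
\begin{equation}\label{eq:absorb}
T_{Y_i}(P_i\setminus\{1\})\subseteq P_i .
\end{equation}
So $P_iT_{Y_i}$ is a submonoid of $P_{i-1}$. It contains the generators of $P_{i-1}$, because each letter of
$B_{i-1}$ lies in $Y_i$ or in $B_i$. Thus $P_{i-1}=P_iT_{Y_i}$, which gives $(a)$.

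Write an element of $P_{i-1}$ as $v\tau$, with $v\in P_i$ and $\tau\in T_{Y_i}$. Either $v=1$, or its conjugate
$\tau v$ lies in $P_i$ by~\eqref{eq:absorb}. Induction on $i$ gives $(b)$. If the element ends with $\#$, then
$\tau=1$, since $\sim$ preserves last letters. This gives $(c)$.
\end{proof}

\begin{proposition}\label{prop:terminate}
Let $\mathcal F$ be a finite set of terms of rank at most $r$. There is an elimination sequence such that
$\mathcal F\subseteq P$, each $Y_j$ contains a letter of rank less than $r$, and each letter of $A$ that occurs in
some $Y_j$ occurs in $\mathcal F$.
\end{proposition}
\begin{proof}
For $r=0$, take the empty sequence. Let $r\geq1$. The bases of the outermost powers in $\mathcal F$ have rank at
most $r-1$. Let $Y_1,\ldots,Y_k$ be a sequence given for them by induction, and choose $a_j\in Y_j$ of rank less
than $r-1$. Call a letter of $B_j$ \emph{small} if its $\equiv$-class in $B_j$ contains a letter of rank less than
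$r$. Since $\tau c\equiv a_j^{|\tau|}c$ for $\tau c\in B_j$, induction on $j$ shows that all letters of
$B_0,\ldots,B_k$ are small.

Call a nonempty $w\in P$ \emph{good} if $w^{\omega+q}\in P$ for all $q\in R$. It suffices to prolong the sequence by
classes of small letters until all the bases are good. Nonempty elements of $T_{Y_j}$ are good. Conjugates of good
elements are good, since $(xy)^{\omega+q}\sim x(yx)^{\omega+q-1}y$. By Lemma~\ref{lem:parse}$(b)$, we are left with a
finite list of nonempty words in small letters of $B_k$, which have to be made good.

Let $Y_{k+1}$ be the class of a letter occurring in the list. The words of the list that lie in $Y_{k+1}^+$ are now
good, and we discard them. Each other word has a cyclic rotation that ends with a letter outside $Y_{k+1}$, and we
replace it by this rotation, read as a word over $B_{k+1}$. The new letters are finite products of small letters,
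so they are small. The new length of the word is the number of its old letters outside $Y_{k+1}$. Hence the total
length of the list has decreased, and repeating the step eventually empties the list.

The last assertion holds because $\sim$, $\equiv$ and conjugacy preserve the set of letters of $A$ occurring in a
term.
\end{proof}

\section{Languages associated with an elimination sequence}\label{sec:lang}
\paragraph{Prefix codes.} Fix an elimination sequence. A homomorphism $\psi:A^+\to S\in\V$ takes a single value
$\psi(Y_j)$ on each $Y_j$. Given $\psi$, we define
\[
X_0=A,\qquad L_j=X_{j-1}\cap\psi^{-1}\psi(Y_j),\qquad Z_j=X_{j-1}\setminus L_j,\qquad X_j=L_j^*Z_j .
\]

\begin{lemma}\label{lem:codes}
\begin{enumerate}
\item Each $X_j$ is a prefix code, and $X_j$, $X_j^*$, $L_j$, $L_j^*$ and $Z_j$ are $\V$-languages. The products
$L_j^*Z_j$ and $X_k^*L_k^*\cdots L_1^*$ are unambiguous.
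\item $A^*X_j^{\,j}\subseteq X_j^*$.
\item Given finitely many letters of the alphabets $B_j$, one can choose $\psi$ so that each given letter of $B_j$
is ultimately in $X_j$. For $j<k$, it is then ultimately in $L_{j+1}$ if it belongs to $Y_{j+1}$, and one can
require that it be ultimately in $Z_{j+1}$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $j$. The set $X_j$ is a prefix code over the prefix code $X_{j-1}$, hence over $A$. Unique
factorization over $X_{j-1}$ shows that the products $L_j^*Z_j$ and $X_{j-1}^*=X_j^*L_j^*$ are unambiguous, and that
\[
L_j^*=X_{j-1}^*\setminus X_{j-1}^*Z_jX_{j-1}^*,\qquad X_j^*=\{1\}\cup X_{j-1}^*Z_j .
\]
This proves $(a)$. For $(b)$, the inclusion $X_j^{\,j}\subseteq X_{j-1}^{\,j-1}X_{j-1}^*Z_j$ gives
$A^*X_j^{\,j}\subseteq X_{j-1}^*Z_j\subseteq X_j^*$.

For $(c)$, enlarge the given finite set so that, with a letter $\tau c\in B_j$, it contains $c$ and the letters of
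$\tau$. Taking a finite direct product, choose $\psi$ with $\psi(c)\neq\psi(Y_j)$ for all $j$ and all given
$c\in B_{j-1}\setminus Y_j$. Let $\tau c\in B_j$ be given. By induction, $c$ and the letters of $\tau$ are
ultimately in $X_{j-1}$. So $\tau$ is ultimately in $L_j^*$ and $c$ is ultimately in $Z_j$.
\end{proof}

Whenever we use these languages, $\psi$ is chosen as in $(c)$ for all the letters under consideration.

\begin{lemma}\label{lem:unique}
\begin{enumerate}
\item Let $s,s'\in T_{B_j}$ with $s\equiv s'$. If $s$ is a word over $B_j$, then $s'$ is a word of the same length,
and corresponding letters are related by $\equiv$.
\item Let $a\in Y_j$ and $\tau,\tau'\in T_{Y_j}$. Then $\tau\equiv\tau'$ if and only if either $|\tau|=|\tau'|$, or
$|\tau|=\omega+p$ and $|\tau'|=\omega+q$ with $a^{\omega+p-q}\equiv a^\omega$.
\item For letters of $B_j$, we have $\tau c\equiv\tau'c'$ if and only if $\tau\equiv\tau'$ and $c\equiv c'$.
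\item For parsed forms, we have $v\tau_k\cdots\tau_1\equiv v'\tau_k'\cdots\tau_1'$ if and only if $v\equiv v'$ and
$\tau_j\equiv\tau_j'$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
In $(a)$, let $m=|s|$. Then $s$, and hence $s'$, is ultimately in the $\V$-language $X_j^m$. As $X_j$ is a code,
$s'$ contains no power over $B_j$ and has length $m$. Now apply Lemma~\ref{lem:cancel}. In $(b)$ we have
$\tau\equiv a^{|\tau|}$ and $\tau'\equiv a^{|\tau'|}$. If one of the lengths is finite, apply $(a)$ over $B_{j-1}$.
Otherwise, note that $a^{\omega+p}=a^{\omega+q}$ and $a^{\omega+p-q}=a^\omega$ are equivalent modulo $\Sigma$.
Parts $(c)$ and $(d)$ follow from Lemmas~\ref{lem:cancel} and~\ref{lem:codes}.
\end{proof}

\paragraph{Transducers on a code.} Because $X_j$ is a prefix code, a transducer can detect the end of each code
word and start afresh.

\begin{lemma}\label{lem:glue}
Let $X=X_j$, let $K_1,\ldots,K_m$ be $\V$-languages that partition $X^*$, and let $f_1,\ldots,f_m$ be transducers
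into a group $G$. There is a transducer $f$ such that $f(wx)=f(w)f_i(x)$ whenever $w\in K_i$ and $x\in X$.
\end{lemma}
\begin{proof}
Each word has a unique factorization $wp$ with $w\in X^*$ and $p\in A^*\setminus XA^*$. If $w\in K_i$, define the
output of $a$ after $wp$ to be the output, under $f_i$, of $a$ after $p$. The set of words after which $a$ has a
given output is a finite union of products of two $\V$-languages, so this defines a transducer. The formula holds
because the proper prefixes of a word of $X$ lie outside $XA^*$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $s,s'\in T_{B_j}$ be equal over $\G*\V$. Then $|s|=|s'|$. If $s$ and $s'$ are words over $B_j$, then their
corresponding letters are equal over $\G*\V$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:unique}$(a)$, the lengths are equal or are both infinite, say $\omega+p$ and $\omega+q$. The
number of prefixes of a word that lie in $X_j^+$, taken modulo $m$, is a transducer into $\Z/m\Z$. On $X_j^*$ it
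counts the factors. By~\eqref{eq:wreath}, $p$ and $q$ are congruent modulo every $m$, so $p=q$.

Suppose now that $s$ and $s'$ are words, with $i$th letters $b$ and $b'$. We know that $b\equiv b'$. Given a
transducer $g$, apply Lemma~\ref{lem:glue} with $g$ on $X_j^{i-1}$ and the trivial transducer on the rest of
$X_j^*$. Then $g(b)=f(s)=f(s')=g(b')$, and~\eqref{eq:wreath} applies.
\end{proof}

\section{Group words associated with letters}\label{sec:walks}
In this section $R=\Z$. We write $u\approx v$ if $u=v$ can be deduced from $\Sigma$ and the absorption identities of
$\V$. This implies $\G*\V\models u=v$. The free group on a set $D$ is denoted $F(D)$.

\paragraph{Arrows and walks.} Consider the category whose objects are the $\equiv$-classes of terms, with an arrow
$(z,u)$ from $z$ to $zu$ for each object $z$ and term $u$, and with composition $(z,u)(zu,v)=(z,uv)$. Let
$\mathcal C$ be its quotient by the least congruence such that
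\[
(z,u)=(z,u')\ \text{ if }u\approx u',\qquad (z,v^\omega)=(z,1)\ \text{ if }zv^\omega\equiv z .
\]
The condition that $z'u\approx z'u'$ for all terms $z'$ in the class $z$ defines a congruence containing these
pairs. Therefore
\begin{equation}\label{eq:root}
(1,u)=(1,u')\text{ in }\mathcal C\quad\Longrightarrow\quad u\approx u'.
\end{equation}
An arrow $(z,u)$ is \emph{reversible} if $zuv\equiv z$ for some term $v$. It is then invertible in $\mathcal C$: if
$u\ne1$, its inverse is $(zu,v(uv)^{\omega-1})$.

Let $D$ be a set in which each element carries an arrow. A group word $d_1^{\epsilon_1}\cdots d_l^{\epsilon_l}$ over
$D$ is a \emph{walk} from $z_0$ if there are objects $z_1,\ldots,z_l$ such that $d_i$ carries an arrow from
$z_{i-1}$ to $z_i$ when $\epsilon_i=1$, and a reversible arrow from $z_i$ to $z_{i-1}$ when $\epsilon_i=-1$. Its
\emph{value} is the corresponding product in $\mathcal C$. Walks have the following properties.
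\begin{enumerate}[label=(W\arabic*)]
\item Two walks from the same object that are equal in $F(D)$ have the same value. Indeed, deleting a factor
$dd^{-1}$ or $d^{-1}d$ from a walk leaves a walk with the same value.
\item If the value of a walk is reversible, then the inverse word is a walk with the inverse value. Indeed, each
$z_i$ is a right multiple of $z_{i-1}$, and $z_0$ is a right multiple of $z_l$, so all the arrows are reversible.
\item If each carried arrow $(z,u)$ is replaced by $(tz,u)$, for a fixed term $t$, then a walk with value $(z_0,s)$
becomes a walk with value $(tz_0,s)$. Indeed, this replacement respects the defining relations of $\mathcal C$.
\item For a transducer $f$ into $G$, let $\hat f:F(D)\to G$ be the homomorphism that sends a generator carrying
$(z,u)$ to $f(z,u)$. Then $\hat f$ sends every walk with value $(z,u)$ to $f(z,u)$. Indeed, by~\eqref{eq:wreath}
and~\eqref{eq:loop}, the map $(z,u)\mapsto f(z,u)$ is a functor on $\mathcal C$.
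\end{enumerate}

\paragraph{The construction.} The next result describes all the relations that transducers satisfy on a finite set
$U$ of letters. For $\rho\in F(U)$ and a map $g$ from $U$ to a group, $g(\rho)$ denotes the image of $\rho$ under
the homomorphism extending $g$.

\begin{proposition}\label{prop:model}
Let $U$ be a finite subset of $B_k$. There are a set $D$ of generators carrying arrows, and group words $h(u)$ over
$D$ for $u\in U$, such that:
\begin{enumerate}
\item $h(u)$ is a walk with value $(1,u)$;
\item if $\rho\in F(U)$ and $h(\rho)\neq1$ in $F(D)$, then $f(\rho)\neq1$ for some transducer $f$.
\end{enumerate}
If the word problem for $\V$ is decidable, the words $h(u)$ can be computed.
\end{proposition}
\begin{proof}
For $k=0$, take $D=A$, let $a$ carry $(1,a)$, and put $h(a)=a$. Homomorphisms into finite groups are transducers and
free groups are residually finite, so $(b)$ holds.

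Let $k\geq1$ and fix $a\in Y_k$. Let $U_0\subseteq B_{k-1}$ be the set of letters from which the elements of $U$ are
formed, and let $D$ and $h$ be given for $U_0$ by induction. We construct words $h'(u)$ for $u\in U$. Let $\Gamma$ be
the subgroup of $F(D)$ generated by $h(U_0)$. By $(b)$ and (W4), the homomorphisms $\hat f$ separate the elements of
$\Gamma$. By $(a)$, (W1) and~\eqref{eq:root}, for $y,y'\in U_0$ we have
\begin{equation}\label{eq:letters}
h(y)\neq1,\qquad\text{and}\qquad h(y)=h(y')\ \Longrightarrow\ y\approx y'.
\end{equation}

\emph{Step 1: translated copies.} For $\nu\in E$, let $[\nu]$ be the $\equiv$-class of $a^\nu$. By
Lemma~\ref{lem:unique}$(b)$, a finite exponent shares its class with no other exponent. For each class $[\nu]$, take
a separate copy of $D$, in which a generator that carried $(z,u)$ now carries $(a^\nu z,u)$. Let $\Gamma_{[\nu]}$ and
$h_\nu(y)$ be the corresponding copies of $\Gamma$ and $h(y)$. By (W3), $h_\nu(y)$ is a walk with value $(a^\nu,y)$.

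Let $s\in T_{U_0}$ have the form $\tau$ or $\tau c$, where the letters of $\tau$ lie in $Y_k$ and $c\in U_0$. We
define $h_\nu(s)$ whenever $s$ is a word over $U_0$ or $\nu$ is infinite. Put $h_\nu(1)=1$,
$h_\nu(s_1s_2)=h_\nu(s_1)h_{\nu+|s_1|}(s_2)$ and
\[
h_\nu(\delta^{\omega+q})=
\begin{cases}
h_\nu(\delta^q)&\text{if }q\geq0,\\
h_\mu(\delta^{-q})^{-1}&\text{if }q<0,\text{ where }\mu=\nu+|\delta^{\omega+q}|.
\end{cases}
\]
We claim that $h_\nu(s)$ is a walk with value $(a^\nu,s)$, and argue by induction on the rank of $s$ over $U_0$.
For products, use $a^\nu s_1\equiv a^{\nu+|s_1|}$. For powers, $\nu$ is infinite and
$\delta^\omega\equiv a^\omega$, so $(a^\nu,\delta^\omega)$ and $(a^\mu,\delta^\omega)$ are identity arrows. Hence
$(a^\nu,\delta^{\omega+q})$ equals $(a^\nu,\delta^q)$ for $q\geq0$, and is the inverse of the reversible arrow
$(a^\mu,\delta^{-q})$ for $q<0$. The claim follows by (W2).

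\emph{Step 2: definition of $h'$.} Suppose that $u=\tau c\in U$ is not a word over $U_0$. Apply
$\delta^{\omega+q}\sim\delta\delta^{\omega+q-1}$ to its first power until the base of the first power is a word, and
then apply $\delta^{\omega+q}\sim\delta^\omega\delta^{\omega+q}$. This gives
\[
u\sim p_u\,x_u^\omega\,s_u ,
\]
where $p_u$ and $x_u\neq1$ are words over $U_0\cap Y_k$, and $s_u$ has the form $\tau'c$. We may replace $x_u$ by
$x_u^m$ for any $m\ge1$. We may also lengthen $p_u$ by one letter, keeping $|x_u|$ fixed, by means of
$(yx)^\omega\sim y(xy)^\omega(xy)^{\omega-1}x$. So we may assume that all the $p_u$ and $x_u$ have a common length
$N\ge1$, and that the elements of $U$ which are words over $U_0$ have length at most $N$.

Let $\xi_u\in\Gamma^N$ be the sequence of images under $h$ of the letters of $x_u$, and let $\Xi$ be the set of these
sequences. By~\eqref{eq:letters}, $\xi_u$ determines $x_u$ up to $\approx$. For each $\xi=\xi_u\in\Xi$, add a new
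generator $e_\xi$ carrying $(a^N,x_u^\omega)$. Define
\[
h'(u)=
\begin{cases}
h_0(u)&\text{if $u$ is a word over }U_0,\\
h_0(p_u)\,e_{\xi_u}\,h_{\omega+N}(s_u)&\text{otherwise.}
\end{cases}
\]
By Step 1, $h'$ satisfies $(a)$. Computing it requires only equality tests in a free group and finitely many tests
$a^\mu\equiv a^\nu$.

\emph{Step 3: removing the new generators.} Let $\Gamma_\infty$ be the free product of the groups $\Gamma_{[\nu]}$ over
the classes of infinite exponents. Consider the homomorphism
\[
\iota:\ \Gamma_{[0]}*\cdots*\Gamma_{[N-1]}*F(\{e_\xi:\xi\in\Xi\})*\Gamma_\infty\ \longrightarrow\
\Gamma_{[0]}*\cdots*\Gamma_{[3N-1]}*\Gamma_\infty
\]
that is the identity on the copies of $\Gamma$ and satisfies
\[
\iota(e_\xi)=\lambda_\xi\lambda'_\xi\,h_{\omega+N}(x_u^2)^{-1},\qquad\text{where }\xi=\xi_u,\quad
\lambda_\xi=h_N(x_u),\quad\lambda'_\xi=h_{2N}(x_u).
\]
The right side depends only on $\xi$, and the domain of $\iota$ contains $h'(U)$.

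We show that $\iota$ is injective. Composing it with the automorphism $e_\xi\mapsto e_\xi h_{\omega+N}(x_u^2)$ of
the domain, we are reduced to showing that the elements $\lambda_\xi\lambda'_\xi$ freely generate a subgroup of
$\Lambda*\Lambda'$, where $\Lambda=\Gamma_{[N]}*\cdots*\Gamma_{[2N-1]}$ and
$\Lambda'=\Gamma_{[2N]}*\cdots*\Gamma_{[3N-1]}$. By~\eqref{eq:letters}, the elements $\lambda_\xi\in\Lambda$ are
nontrivial and pairwise distinct, and so are the elements $\lambda'_\xi\in\Lambda'$. Expand a nonempty reduced word in the
$\lambda_\xi\lambda'_\xi$. Adjacent syllables from the same factor occur only in disjoint pairs
$\lambda_\xi^{-1}\lambda_\eta$ or $\lambda'_\xi(\lambda'_\eta)^{-1}$ with $\xi\neq\eta$, and these products are
nontrivial. So the word is nontrivial in $\Lambda*\Lambda'$, as required.

Since $h_{\omega+N}(x_u^2)^{-1}=h_{\omega+3N}(x_u^{\omega-2})$, we have
\begin{equation}\label{eq:iota}
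\iota h'(u)=h_0(u)\qquad\text{or}\qquad\iota h'(u)=h_0(p_ux_u^2)\,h_{\omega+3N}(x_u^{\omega-2}s_u),
\end{equation}
according as $u$ is a word over $U_0$ or not.

\emph{Step 4: proof of $(b)$.} Suppose that $h'(\rho)\neq1$, so that $\iota h'(\rho)\neq1$. Choose a finite set $I$ of
classes of infinite exponents such that all the elements~\eqref{eq:iota} lie in the free product $\Pi$ of the groups
$\Gamma_{[\nu]}$ with $[\nu]\in J=\{[0],\ldots,[3N-1]\}\cup I$. Taking a direct product, choose a transducer $g$
into a group $G_0$ such that $\hat g$ sends no syllable of the reduced form of $\iota h'(\rho)$ to $1$, each syllable
being viewed in $\Gamma$. Applying $\hat g$ in each factor maps $\iota h'(\rho)$ to a nontrivial element of a free
product of copies of $G_0$. A free product of finite groups is residually finite~\cite{Gruenberg}. We thus obtain a
homomorphism $\theta$ from $\Pi$ to a finite group, and transducers $f_{[\nu]}$ into that group, such that
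\[
\theta\iota h'(\rho)\neq1,\qquad\theta(h_\nu(y))=f_{[\nu]}(y)\quad(y\in U_0,\ [\nu]\in J).
\]

Choose $\varphi:A^+\to S\in\V$ separating the classes in $I$, and let $X=X_{k-1}$. Apply Lemma~\ref{lem:glue}, using
$f_{[i]}$ on $X^i$ for $0\le i<3N$, using $f_{[\nu]}$ on
\[
\{w\in X^{3N}X^*:\ \varphi(a^\omega)\varphi(w)=\varphi(a^\nu)\}\qquad\text{for }[\nu]\in I,
\]
and using the trivial transducer on the rest of $X^*$. The resulting transducer $f$ satisfies
$f(a^\nu,y)=f_{[\nu]}(y)$ for $y\in U_0$ and $[\nu]\in J$. By (W4), $\hat f$ agrees with $\theta$ on $\Pi$.

For $w\in X^{3N}X^*$ and $w'\in X^*$, the block of the partition that contains $ww'$ depends only on $w'$ and
$\varphi(a^\omega)\varphi(w)$. Hence $f(a^{3N},s)=f(a^{\omega+3N},s)$ for all $s\in T_{U_0}$. If $u\in U$ is not a
word over $U_0$, then $p_ux_u^2\equiv a^{3N}$, and so, by (W4) and~\eqref{eq:iota},
\[
f(u)=f(p_ux_u^2)\,f(a^{\omega+3N},x_u^{\omega-2}s_u)=\hat f(\iota h'(u))=\theta\iota h'(u).
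\]
If $u$ is a word, then $f(u)=\hat f(h_0(u))=\theta\iota h'(u)$ as well. Therefore $f(\rho)=\theta\iota h'(\rho)\neq1$.
\end{proof}

\section{Main results}\label{sec:main}
\begin{theorem}\label{th:malcev}
Let $\W$ be any pseudovariety of semigroups and let $\V=\A\mal\W$.
\begin{enumerate}
\item The set $\Sigma$ and the torsion identities of $\W$ form a basis for the $\sigma$-identities of $\V$. Moreover,
each identity of $\V$ of rank at most $r$ follows from $\Sigma$ and the torsion identities of $\W$ of rank at most $r$.
\item The $\kappa$-word problem for $\V$ is decidable if and only if the set of torsion $\bk$-identities of $\W$ is
decidable. In particular, it is decidable if the $\kappa$-word problem for $\W$ is.
\end{enumerate}
\end{theorem}
\begin{proof}
We first note that $\V$ and $\W$ satisfy the same torsion identities. We have $\W\subseteq\V$. Conversely, suppose
that $\W\models w^{\omega+q}=w^\omega$. Then $t=w^{\omega+q}$ is idempotent over $\W$. By the definition of the
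Mal'cev product, each value of $t$ in a member of $\V$ lies in an aperiodic subsemigroup. Hence
$w^{\omega+q}\sim t^{\omega+1}\equiv t^\omega\sim w^\omega$.

$(a)$ Let $\alpha\equiv\beta$ have rank at most $r$, and let $\simeq$ denote deducibility from $\Sigma$ and the
torsion identities of $\W$ of rank at most $r$. Take the elimination sequence given by
Proposition~\ref{prop:terminate} for $\{\alpha,\beta\}$, and choose $a_j\in Y_j$ of rank less than $r$.

We show by induction that $\equiv$ implies $\simeq$ on each $B_j$ and each $T_{Y_j}$. On $B_0$, the relation
$\equiv$ is equality. Suppose that the assertion holds on $B_{j-1}$. Then $\tau\simeq a_j^{|\tau|}$ for all
$\tau\in T_{Y_j}$. So it holds on $T_{Y_j}$ by Lemma~\ref{lem:unique}$(b)$, and then on $B_j$ by
Lemma~\ref{lem:unique}$(c)$.

By Lemma~\ref{lem:parse}$(a)$, the terms $\alpha$ and $\beta$ are equivalent to parsed forms. Parts $(d)$ and $(a)$
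of Lemma~\ref{lem:unique} now give $\alpha\simeq\beta$.

$(b)$ Necessity is clear. Suppose that the torsion identities are decidable. An elimination sequence is specified by
one letter $a_j$ from each $Y_j$. By Lemma~\ref{lem:unique}$(b)$, $(c)$ and induction on $j$, the sets $Y_j$ and $B_j$
and the restrictions of $\equiv$ to $T_{Y_j}$ and $B_j$ are decidable, uniformly in these data. Given $\alpha$ and
$\beta$, enumerate elimination sequences, pairs of parsed forms and deductions from $\Sigma$, until parsed forms for
$\alpha$ and $\beta$ over a common sequence are found. The search stops by Proposition~\ref{prop:terminate} and
Lemma~\ref{lem:parse}. Then compare the two parsed forms by Lemma~\ref{lem:unique}.
\end{proof}

Both parts of the proof use only those torsion identities whose base is a letter of some $B_j$. For $\overline\He$,
these reduce to identities in one variable.

\begin{corollary}\label{cor:Hbar}
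Let $\He$ be any pseudovariety of groups. The set $\Sigma$ and the identities $x^{\omega+q}=x^\omega$ of $\He$, where
$x$ is a variable, form a basis for the $\sigma$-identities of $\overline\He$. The $\kappa$-word problem for
$\overline\He$ is decidable.
\end{corollary}
\begin{proof}
Take $\W=\V=\overline\He$. Suppose that $a\in B_j$ and $a^{\omega+q}\equiv a^\omega$. We have to show that
$\He\models x^{\omega+q}=x^\omega$, that is, that $q$ is $0$ modulo $m$ whenever $\Z/m\Z\in\He$.

Let $X=X_j$, and let $Q$ be the state set of the minimal complete automaton of $X^*$. Its transition semigroup $S$
lies in $\overline\He$. Since $X$ is a prefix code, the initial state $i$ is the only final state. By
Lemma~\ref{lem:codes}$(b)$, every word with a factor in $X^j$ acts on $Q$ as a constant. Add a counter modulo $m$,
increased at each arrival at $i$, and let $S'$ be the transition semigroup of the resulting action on $Q\times\Z/m\Z$.

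A subgroup $K$ of $S'$ acts faithfully on the common image $Q_0\times\Z/m\Z$ of its elements. If $|Q_0|=1$, then $K$
embeds in $\Z/m\Z$. Suppose that $|Q_0|>1$, and let the word $w$ represent an element of $K$, so that $w$ permutes
$Q_0$. If the path labeled $w$ from some state of $Q_0$ arrived at $i$, then a high power of $w$ would have a factor
in $X^j$ and would act as a constant, which is impossible. So $K$ does not change the counter on $Q_0\times\Z/m\Z$,
and it embeds in $S$. Thus $S'\in\overline\He$. As $a^{\omega+q}$ sends $(i,0)$ to $(i,q)$ and $a^\omega$ fixes
$(i,0)$, we conclude that $q$ is $0$ modulo $m$.

The integers $q$ with $\He\models x^{\omega+q}=x^\omega$ form an ideal of $\Z$, hence a decidable set. This gives the
last assertion.
\end{proof}

For $R=\Z$ and $\He=\G$, the corollary gives \cite[Theorems 6.2 and 6.3]{Costa}. For trivial $\He$, replacing every
exponent $\omega+q$ with $\omega$ gives McCammond's basis~\cite{McCammond}.

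\begin{theorem}\label{th:group}
Let $\V$ be a closed pseudovariety. The set $\Sigma$ and the absorption identities of $\V$ form a basis for the
$\bk$-identities of $\G*\V$. If the $\kappa$-word problem for $\V$ is decidable, then so is that for $\G*\V$.
\end{theorem}
\begin{proof}
Let $\alpha$ and $\beta$ be $\bk$-terms, and enlarge $A$ by a letter $\#$ that occurs in neither. By
Proposition~\ref{prop:terminate} and Lemma~\ref{lem:parse}$(c)$, there is an elimination sequence with
$\alpha\#\sim b_1\cdots b_m$ and $\beta\#\sim b_1'\cdots b_l'$, where $b_i,b_i'\in B_k$. Let $h$ be given by
Proposition~\ref{prop:model} for these letters. We prove that the following conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\G*\V\models\alpha=\beta$;
\item $m=l$, and $h(b_i)=h(b_i')$ in the free group for all $i$;
\item $\alpha\approx\beta$.
\end{enumerate}
We already know that (iii) implies (i). Assume (i). By Lemma~\ref{lem:count}, $m=l$ and all transducers agree on $b_i$
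and $b_i'$. Proposition~\ref{prop:model}$(b)$, applied to $\rho=b_i^{-1}b_i'$, gives (ii).

Assume (ii). By Proposition~\ref{prop:model}$(a)$, (W1) and~\eqref{eq:root}, we have $b_i\approx b_i'$ for all $i$.
Hence $\alpha\#\approx\beta\#$. Each term in such a deduction is equal to $\alpha\#$ over $\V$, so it is ultimately
in $(A\setminus\{\#\})^*\#$. It therefore has a single occurrence of $\#$, at the end and outside all powers. Every
identity of $\Sigma$, and every absorption identity, has a side that ends with a power. So no step of the deduction
involves this occurrence, and deleting it throughout gives (iii).

If the word problem for $\V$ is decidable, then the sequence and the letters $b_i,b_i'$ can be found by search, as in
Theorem~\ref{th:malcev}, and condition (ii) can be tested.
\end{proof}

\begin{corollary}\label{cor:complexity}
For every $n\geq0$, the $\kappa$-word problems for $\Cx_n$ and $\G*\Cx_n$ are decidable. A basis for the
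$\bk$-identities is obtained by adding to $\Sigma$:
\begin{enumerate}
\item for $\Cx_0$, the identity $x^{\omega+1}=x^\omega$;
\item for $\G*\Cx_n$, the absorption identities deducible from the basis for $\Cx_n$;
\item for $\Cx_{n+1}$, the torsion identities deducible from the basis for $\G*\Cx_n$.
\end{enumerate}
\end{corollary}
\begin{proof}
Start from Corollary~\ref{cor:Hbar} with $\He$ trivial. Then apply Theorems~\ref{th:group} and~\ref{th:malcev}
alternately, using~\eqref{eq:fundamental}.
\end{proof}

\section{The index of the complexity pseudovarieties}\label{sec:index}
Following~\cite[Section 6]{Costa}, the \emph{$\sigma$-index} $i_\sigma(\W)$ is the least rank of a $\sigma$-identity
that holds in $\W$ but not in $\Se$, and is $\infty$ if there is none. In this section $R$ is again arbitrary, and
$u\doteq v$ abbreviates $\Se\models u=v$.

\begin{lemma}\label{lem:rigid}
Let $r=i_\sigma(\V)$. If $b,b'\in B_j$, $b\equiv b'$ and $b$ has rank less than $r$, then $b\doteq b'$.
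\end{lemma}
\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Write $b=\tau c$ and $b'=\tau'c'$. By
Lemma~\ref{lem:unique}$(c)$, $\tau\equiv\tau'$ and $c\equiv c'$, whence $c\doteq c'$. If $\tau$ is empty, so is $\tau'$.
Otherwise, let $a$ be a letter of $\tau$ of least rank. By induction all letters of $Y_j$ are equal to $a$ over $\Se$,
so $\tau\doteq a^{|\tau|}$ and $\tau'\doteq a^{|\tau'|}$. If the two lengths differ, then both are infinite by
Lemma~\ref{lem:unique}$(b)$. In that case some letter of $\tau$ lies under a power, so the rank of the identity
$a^{|\tau|}=a^{|\tau'|}$ is at most that of $\tau$, which is less than $r$. As this identity holds in $\V$, it holds
in $\Se$.
\end{proof}

\begin{lemma}\label{lem:subst}
Let $u_1,\ldots,u_l$ be terms that are pairwise distinct over $\Se$, and let $b$ be a letter that occurs in none of
them. If an identity in the variables $x_1,\ldots,x_l$ fails in $\Se$, then it still fails after the substitution
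$x_i\mapsto u_ib$.
\end{lemma}
\begin{proof}
Suppose that the identity fails in a finite monoid $M$ at $x_i=m_i$. Choose a homomorphism $\varphi$ into a finite
monoid $S$ that separates the $u_i$, and a map $\gamma:S\to M$ with $\gamma(\varphi(u_i))=m_i$. Let the letters act on
$M\times S$ by $(m,s)a=(m,s\varphi(a))$ for $a\neq b$, and $(m,s)b=(m\gamma(s),1)$. Then $u_ib$ acts on
$M\times\{1\}$ as right multiplication by $m_i$.
\end{proof}

\begin{theorem}\label{th:index}
If $\V$ is a closed pseudovariety of finite $\sigma$-index $r$, then
\[
i_\sigma(\G*\V)=r+1\qquad\text{and}\qquad i_\sigma\bigl(\A\mal(\G*\V)\bigr)=r+2 .
\]
\end{theorem}
\begin{proof}
For finitely many terms of rank at most $r$, Proposition~\ref{prop:terminate} gives an elimination sequence in which
each $Y_j$ contains a letter of rank less than $r$. By Lemma~\ref{lem:rigid}, all letters of $Y_j$ are then equal over
$\Se$. Consequently
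\begin{equation}\label{eq:rigid}
\tau,\tau'\in T_{Y_j}\ \text{ and }\ |\tau|=|\tau'|\quad\Longrightarrow\quad\tau\doteq\tau'.
\end{equation}

\emph{The lower bound for $\G*\V$.} Let $\G*\V\models\alpha=\beta$, an identity of rank at most $r$. Add a new letter
$\#$ to $A$, and take a sequence as above for $\{\alpha,\beta\}$. We claim that letters of $B_j$ which are equal over
$\G*\V$ are equal over $\Se$. This is clear for $j=0$. Let $\tau c$ and $\tau'c'$ be two such letters, with $j\ge1$.
By Lemma~\ref{lem:count} over $B_{j-1}$, we have $|\tau|=|\tau'|$, and so $\tau\doteq\tau'$ by~\eqref{eq:rigid}. Given
a transducer $g$, apply Lemma~\ref{lem:glue} with $g$ on the whole of $X_{j-1}^*$. The resulting $f$ satisfies
\[
f(\tau)g(c)=f(\tau c)=f(\tau'c')=f(\tau')g(c')=f(\tau)g(c').
\]
Thus $g(c)=g(c')$. Since also $c\equiv c'$, the letters $c$ and $c'$ are equal over $\G*\V$, and so over $\Se$ by
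induction. This proves the claim.

By Lemma~\ref{lem:parse}$(c)$, $\alpha\#$ and $\beta\#$ are equivalent to words over $B_k$. Lemma~\ref{lem:count} and
the claim give $\alpha\#\doteq\beta\#$. Evaluating $\#$ at an adjoined identity element gives $\alpha\doteq\beta$.

\emph{The lower bound for $\A\mal(\G*\V)$.} By Theorem~\ref{th:malcev}$(a)$, it suffices to show that every torsion
identity $w^{\omega+q}=w^\omega$ of $\G*\V$, with $w$ of rank at most $r$, holds in $\Se$. Take a sequence as above
for $\{w\}$. Since $(xy)^{\omega+q}\sim x(yx)^{\omega+q-1}y$, replacing $w$ by a conjugate does not affect the validity
of the identity in any pseudovariety. By Lemma~\ref{lem:parse}$(b)$, we may assume that $w\in B_k^+$ or
$w\in T_{Y_j}$. Lemma~\ref{lem:count} gives $|w^{\omega+q}|=|w^\omega|$. In the first case $|w|$ is a positive integer
and $|w|q=0$, so $q=0$ because $\widehat\Z$ is torsion-free. In the second case~\eqref{eq:rigid} applies.

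\emph{The upper bounds.} Let $u=v$ be an identity of rank $r$ that holds in $\V$ but not in $\Se$. With a new letter
$b$, put $x=ub$ and $y=vb$. The identities
\[
x^\omega y^\omega=x^\omega\qquad\text{and}\qquad(x^\omega y^\omega)^{\omega+1}=(x^\omega y^\omega)^\omega
\]
have ranks $r+1$ and $r+2$. The first is an absorption identity of $\V$, so it holds in $\G*\V$. The second is then a
torsion identity of $\G*\V$, so it holds in $\A\mal(\G*\V)$.

When $x$ and $y$ are variables, both identities fail in the Rees matrix semigroup over $\{1,-1\}$ with sandwich matrix
$\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, where the product of the idempotents $(1,1,1)$ and
$(2,-1,2)$ is a group element that is not idempotent. By Lemma~\ref{lem:subst}, both still fail in $\Se$ for $x=ub$
and $y=vb$.
\end{proof}

The witnesses may be taken over two letters, since the substitution $x_i\mapsto a^ib$ preserves rank and
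Lemma~\ref{lem:subst} applies to it.

\begin{corollary}\label{cor:index}
For all $n\geq0$, we have $i_\sigma(\Cx_n)=2n+1$ and $i_\sigma(\G*\Cx_n)=2n+2$. Any two distinct $\bk$-terms in
Costa's canonical form, of rank at most $r$, are separated by a finite semigroup of complexity at most
$\lceil r/2\rceil$. For no $r\geq1$ can this bound be lowered.
\end{corollary}
\begin{proof}
The pseudovariety $\A$ satisfies $x^{\omega+1}=x^\omega$ and no nontrivial identity between words, so its index is
$1$. The first assertion follows from Theorem~\ref{th:index} and~\eqref{eq:fundamental}.

By~\cite{Costa}, distinct canonical forms are distinct over $\Se$, and each $\bk$-term is equal over $\Se$ to a
canonical form of no greater rank. Hence $\Cx_n$ separates all canonical forms of rank at most $r$ if and only if
$r<2n+1$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Almeida} J. Almeida, \emph{Finite Semigroups and Universal Algebra}, World Scientific, 1995.
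\bibitem{ACZ} J. Almeida, J. C. Costa and M. Zeitoun, McCammond's normal forms for free aperiodic semigroups
revisited, \emph{LMS J. Comput. Math.} 18 (2015), 130--147.
\bibitem{AKK} J. Almeida, O. Kl\'ima and M. Kunc, The $\omega$-inequality problem for concatenation hierarchies of
star-free languages, arXiv:1601.08237.
\bibitem{AKW} J. Almeida, M. Kufleitner and J. Ph. W\"achter, The word problem for $(\omega-1)$-terms over DAb,
arXiv:2411.08523.
\bibitem{AS} J. Almeida and B. Steinberg, On the decidability of iterated semidirect products with applications to
complexity, \emph{Proc. London Math. Soc.} 80 (2000), 50--74.
\bibitem{AW} J. Almeida and P. Weil, Profinite categories and semidirect products, \emph{J. Pure Appl. Algebra} 123
(1998), 1--50.
\bibitem{Borlido} C. Borlido, The $\kappa$-word problem over DRH, arXiv:1512.01023.
\bibitem{Costa} J. C. Costa, Canonical forms for free $\kappa$-semigroups, \emph{Discrete Math. Theor. Comput. Sci.}
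16 (2014), 159--178; arXiv:1309.1450.
\bibitem{CNT} J. C. Costa, C. Nogueira and M. L. Teixeira, The word problem for $\kappa$-terms over the pseudovariety
of local groups, arXiv:1509.01533.
\bibitem{DW} V. Diekert and T. Walter, Characterizing classes of regular languages using prefix codes of bounded
synchronization delay, \emph{Internat. J. Algebra Comput.} 27 (2017), 561--589.
\bibitem{GS} S. J. van Gool and B. Steinberg, Pro-aperiodic monoids and model theory, arXiv:1609.07736.
\bibitem{Gruenberg} K. W. Gruenberg, Residual properties of infinite soluble groups, \emph{Proc. London Math. Soc.} 7
(1957), 29--62.
\bibitem{HK} M. Huschenbett and M. Kufleitner, Ehrenfeucht--Fra\"iss\'e games on omega-terms, \emph{STACS 2014},
LIPIcs 25, 374--385.
\bibitem{Lothaire} M. Lothaire, \emph{Combinatorics on Words}, Addison-Wesley, 1983.
\bibitem{MRS} S. Margolis, J. Rhodes and A. Schilling, Decidability of Krohn--Rhodes complexity for all finite
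semigroups and automata, preprint, 2024.
\bibitem{McCammond} J. McCammond, Normal forms for free aperiodic semigroups, \emph{Internat. J. Algebra Comput.} 11
(2001), 581--625.
\bibitem{Mikhailova} I. Mikhailova, A proof of Zhil'tsov's theorem on decidability of equational theory of epigroups,
arXiv:1310.5023.
\bibitem{PW} J.-\'E. Pin and P. Weil, Profinite semigroups, Mal'cev products and identities, \emph{J. Algebra} 182
(1996), 604--626.
\bibitem{RS} J. Rhodes and B. Steinberg, \emph{The $q$-theory of Finite Semigroups}, Springer, 2009.
\bibitem{Sch} M. P. Sch\"utzenberger, On a factorisation of free monoids, \emph{Proc. Amer. Math. Soc.} 16 (1965),
21--24.
\bibitem{Straubing} H. Straubing, Aperiodic homomorphisms and the concatenation product of recognizable sets,
\emph{J. Pure Appl. Algebra} 15 (1979), 319--327.
\bibitem{Tilson} B. Tilson, Categories as algebra: an essential ingredient in the theory of monoids, \emph{J. Pure
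Appl. Algebra} 48 (1987), 83--198.
\end{thebibliography}

\end{document}
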